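# Non-geometric sections of arithmetic fundamental groups via points of large prime degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Saïdi's splitting theorem for the *étale-by-geometrically abelian* quotient of the arithmetic fundamental group of a hyperbolic curve over a $p$-adic local field, under a weaker hypothesis on the model. Each geometrically finite quotient is split by means of a single point of large prime degree. Explicit curves then provide *non-geometric* sections, with good and with bad reduction.

## §0. Introduction/Statement of the Main Results

The *$p$-adic section conjecture* predicts that rational points account for every section of the arithmetic fundamental group of a proper hyperbolic curve over a $p$-adic local field. A proof has recently been announced in [OpenAI]; nothing below depends on it.

The analogous statement fails for several *quotients* of the fundamental group. Counterexamples are due to Hoshi for the geometrically pro-$p$ quotient (cf. [Hoshi]), and to Saïdi for the étale-by-geometrically abelian quotient (cf. [Saïdi]) and the geometrically metabelian quotient (cf. [Saïdi1]).

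This note concerns the splitting theorem of [Saïdi]. Saïdi first fixes a section of the étale quotient inside the decomposition group of a component of the special fibre. He forms the tower of étale covers attached to this section and shows that every curve in the tower has index $1$. He splits the geometrically abelian fundamental group of each curve by means of its Picard torsor (cf. [Harari-Szamuely]). Finally, he identifies the limit of these groups and passes to the limit.

*We choose a point first, and let it determine the section at the étale level.* Given a geometrically finite quotient, we take one point of the curve over the unramified extension of large prime degree $\ell$. Extracting an $\ell$-th root of its Frobenius element reduces the problem to an extension with finite abelian kernel. This extension splits over a subgroup of index $\ell$, hence splits. The tower, the decomposition groups, the index computations and the Jacobians all disappear. The points we need come from the Weil bound, applied to one curve. We keep from [Saïdi] the closing compactness argument, and the idea of applying the theorem to a curve without rational points.

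We now fix notation. Homomorphisms of profinite groups, and in particular **sections**, are continuous. Let $k$ be a finite extension of $\mathbb Q_p$, with ring of integers $\mathcal O_k$, uniformiser $\varpi$, and residue field $F$ of cardinality $q$. Let $X$ be a proper, smooth, geometrically connected curve of genus $\ge 2$ over $k$. Let $\mathcal X$ be a **proper and flat model** of $X$ over $\mathcal O_k$, with special fibre $\mathcal X_s$.

We choose a geometric base point of $X$ and omit it from the notation. It determines an algebraic closure $\overline k$ and an exact sequence
$$1\to \pi_1(X_{\overline k})\to \pi_1(X)\xrightarrow{\ \mathrm{pr}\ } G_k\to 1 .$$
Write $I_k\subset G_k$ for the inertia group, $k_n\subset \overline k$ for the unramified extension of $k$ of degree $n$, and $F_n$ for its residue field. Frobenius identifies $G_k/I_k$ with $\widehat{\mathbb Z}$, and $G_{k_n}/I_k$ with $n\widehat{\mathbb Z}$.

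The inclusion $X\subset\mathcal X$ induces $\rho:\pi_1(X)\to\pi_1(\mathcal X)$. Put
$$I=\pi_1(X_{\overline k})\cap \operatorname{Ker}\rho .$$
The map $\pi_1(\mathcal X_s)\to\pi_1(\mathcal X)$ is an isomorphism, and $\pi_1(\mathcal X_{s,\overline F})\to\pi_1(\mathcal X_s)$ is injective (cf. [Grothendieck], X, Théorème 2.1, and IX, Théorème 6.1). So $I$ is the kernel of the specialisation map $\pi_1(X_{\overline k})\to\pi_1(\mathcal X_{s,\overline F})$, which is the group denoted $I_{\overline{\mathcal X}}$ in [Saïdi]. The **étale-by-geometrically abelian** quotient relative to $\mathcal X$, and its geometric part, are
$$\Pi=\Pi^{(\mathrm{et,ab})}_{\mathcal X}=\pi_1(X)/\overline{[I,I]},\qquad \Delta=\Delta^{\mathrm{et,ab}}_{\overline{\mathcal X}}=\pi_1(X_{\overline k})/\overline{[I,I]} .$$
They fit into an exact sequence
$$1\to\Delta\to\Pi\xrightarrow{\ \mathrm{pr}\ }G_k\to 1. \tag{0.1}$$
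A section of (0.1) is **geometric** if it is induced by a point of $X(k)$, and **non-geometric** otherwise.

**Definition 0.1.** The model $\mathcal X$ *satisfies the condition* $(\dagger)$ if some irreducible component of $\mathcal X_s$ has **multiplicity one** and is **geometrically irreducible**.

**Remark 0.2.** The condition $(\star)$ of [Saïdi], Definition 0.1, consists of $(\dagger)$ and three further requirements: $\mathcal X$ is regular, the component is geometrically unibranch, and its normalisation is hyperbolic. We need none of the three. Theorems A, B and C below therefore contain the theorems with the same names in loc. cit., the last two of which assert existence for some $k$.

**Theorem A.** *If the proper and flat model $\mathcal X$ satisfies $(\dagger)$, in particular if it satisfies $(\star)$, then the sequence (0.1) **splits**.*

Applying this to a curve without rational points gives the following.

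**Theorem B.** *Over every $p$-adic local field $k$ with $p$ odd, there is a smooth, projective, geometrically connected hyperbolic curve $X$ with a **proper and smooth** model $\mathcal X$ for which (0.1) has a **non-geometric** section.*

*Proof.* We use the familiar construction of pointless hyperelliptic curves by quadratic twisting (cf., e.g., [Becker-Glass]). For $f\in\mathcal O_k[x]$ of degree $2d$, let $\mathcal X_f$ be the finite flat double cover of $\mathbb P^1_{\mathcal O_k}$ with charts
$$y^2=f(x),\qquad v^2=u^{2d}f(1/u)\qquad (u=1/x,\ v=y/x^d).$$
Choose $c\in\mathcal O_k^\times$ whose reduction $\bar c$ is not a square in $F$, and put
$$h(x)=(x^q-x)^2+1 .$$
The reduction $\bar h$ takes the value $1$ on all of $F$. It is separable, since the roots of $\bar h'=-2(x^q-x)$ lie in $F$. Hence $\mathcal X=\mathcal X_{ch}$ is smooth and projective, with geometrically connected fibres of genus $q-1\ge2$. By Theorem A, (0.1) has a section.

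An $F$-point of $\mathcal X_s$ would give a solution in $F$ of $y^2=\bar c$ or of $v^2=\bar c$. Thus $X(k)=\mathcal X(\mathcal O_k)=\emptyset$, and the section is non-geometric. ∎

The same phenomenon occurs with bad reduction.

**Theorem C.** *Over every $p$-adic local field $k$ with $p$ odd, there is a smooth, projective, geometrically connected hyperbolic curve $X$ with **bad semi-stable reduction**, and a **proper, flat, regular, semi-stable** model $\mathcal X$, for which (0.1) has a **non-geometric** section.*

## §1. Sections of $\Pi^{(\mathrm{et,ab})}$ and points of large prime degree

In this section $\mathcal X$ is any proper and flat model of $X$. We use two classical facts.

**(a)** (Cf. [Gaschütz].) *Let $1\to B\to E\to G\to1$ be an exact sequence of profinite groups, with $B$ finite abelian. If it splits over an open subgroup $G'\subset G$ of index prime to $|B|$, then it splits.*

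Indeed, the class of the extension in $H^2(G,B)$ is killed by $|B|$, and also by $\mathrm{cor}\circ\mathrm{res}=[G:G']$ (cf. [Serre], I, §2.3 and §2.4).

**(b)** *For every finite group $\Gamma$, the set $\operatorname{Hom}(G_k,\Gamma)$ is finite.*

This holds because $k$ has finitely many extensions of each degree in $\overline k$ (cf. [Serre], III, §4.1 and §4.2).

The homomorphism $\rho$ factors through $\Pi$, and we write $\rho:\Pi\to\pi_1(\mathcal X)$ for the induced map. By construction, the normal subgroup
$$A=\Delta\cap\operatorname{Ker}\rho=I^{\mathrm{ab}}$$
of $\Pi$ is **abelian**.

**Lemma 1.1.** *If $X(k_n)\ne\emptyset$, then $\mathrm{pr}$ has a section $t:G_{k_n}\to\Pi$ over $G_{k_n}$ such that $\rho\circ t$ is trivial on $I_k$.*

*Proof.* Let $t$ be induced by a point of $X(k_n)$. By properness, the point extends to a morphism $\operatorname{Spec}\mathcal O_{k_n}\to\mathcal X$. So $\rho\circ t$ factors through $\pi_1(\operatorname{Spec}\mathcal O_{k_n})=G_{k_n}/I_k$. ∎

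The next proposition is the main step.

**Proposition 1.2.** *Assume that $X(k_\ell)\neq\emptyset$ for infinitely many primes $\ell$. Let $M$ be an open subgroup of $\Delta$ which is normal in $\Pi$. Then $\Pi/M\to G_k$ has a section.*

*Proof.* As $V$ runs over the open normal subgroups of $\pi_1(\mathcal X)$, the closed subgroups $\Delta\cap\rho^{-1}(V)$ form a filtered family with intersection $A$. By compactness, one of them lies in the open subgroup $AM$ of $\Delta$. For such a $V$, put $Q=\pi_1(\mathcal X)/V$, and let $r:\Pi\to Q$ be induced by $\rho$. Thus
$$\Delta\cap\operatorname{Ker}r\subset AM. \tag{1.1}$$
Choose a prime
$$\ell>\max\big(|Q|,\,[\Delta:M]\big)$$
with $X(k_\ell)\ne\emptyset$, and let $t:G_{k_\ell}\to\Pi$ be as in Lemma 1.1.

The homomorphism $r\circ t$ factors through $G_{k_\ell}/I_k=\ell\widehat{\mathbb Z}$. Let $a\in Q$ be the image of the topological generator $\ell$. Since $\ell$ is prime to $|Q|$, we have $a=b^\ell$ for some $b\in Q$. Define
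$$\chi:G_k\twoheadrightarrow\widehat{\mathbb Z}\to Q$$
by sending $1\in\widehat{\mathbb Z}$ to $b$. Then $\chi$ agrees with $r\circ t$ on $G_{k_\ell}$. Consequently, the subgroup
$$H=\{g\in\Pi\ :\ r(g)=\chi(\mathrm{pr}(g))\}$$
contains $t(G_{k_\ell})$.

The group $H$ is the inverse image of the diagonal under $(r,\chi\circ\mathrm{pr}):\Pi\to Q\times Q$. It is therefore open, of index at most $|Q|<\ell$. So the index $[G_k:\mathrm{pr}(H)]$ is less than $\ell$. This index also divides $\ell$, since $\mathrm{pr}(H)\supset G_{k_\ell}$. Hence $\mathrm{pr}(H)=G_k$, and we obtain an exact sequence
$$1\to B\to HM/M\to G_k\to1,\qquad B=(H\cap\Delta)M/M. \tag{1.2}$$

Now $H\cap\Delta=\Delta\cap\operatorname{Ker}r$, so $B\subset AM/M$ by (1.1). Thus $B$ is abelian, of order at most $[\Delta:M]<\ell$. Moreover, $t$ splits (1.2) over the subgroup $G_{k_\ell}$, which has index $\ell$. By (a), there is a section $G_k\to HM/M\subset\Pi/M$. ∎

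The passage to the limit is the usual one, as in the proof of [Saïdi], Proposition 1.5.

**Proposition 1.3.** *If $X(k_\ell)\neq\emptyset$ for infinitely many primes $\ell$, then (0.1) splits.*

*Proof.* For an open normal subgroup $W$ of $\Pi$, let $S_W$ be the set of sections of $\Pi/(W\cap\Delta)\to G_k$. It is non-empty by Proposition 1.2. Since $\Pi/(W\cap\Delta)$ embeds in $\Pi/W\times G_k$, a section is determined by its projection to $\Pi/W$. So $S_W$ is finite by (b).

The cofiltered limit $\varprojlim_W S_W$ of non-empty finite sets is non-empty. Any of its elements is a section $G_k\to\varprojlim_W\Pi/(W\cap\Delta)=\Pi$. ∎

**Remark 1.4.** Passing to $H$ amounts to twisting a Galois cover by an unramified homomorphism. This device is the classical "field crossing" argument from the proof of the Chebotarev density theorem (cf. [Fried-Jarden], Chapter 6). Here the twist is chosen to fit a given point, so that no points have to be found on any cover of $X$.

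## §2. Proofs of Theorem A and Theorem C

It remains to find the points required in Proposition 1.3, and to write down a curve with bad reduction. The first step is standard; see [Creutz-Viray] for a general study of degrees of points over Henselian fields. We use the Weil bound (cf. [Weil]): *a smooth, projective, geometrically connected curve $C$ of genus $g$ over $F$ satisfies $|C(F_n)|\ge q^n+1-2gq^{n/2}$ for all $n\geq 1$.*

*Proof of Theorem A.* Let $Y$ be a geometrically irreducible component of $\mathcal X_s$ of multiplicity one. The scheme $\mathcal X_s$ is reduced at the generic point of $Y$, and $F$ is perfect. So this point has an open neighbourhood $U$ in $\mathcal X_s$ which is contained in $Y$ and smooth over $F$. As $\mathcal X$ is flat over $\mathcal O_k$, it is smooth over $\mathcal O_k$ at every point of $U$.

The curve $U$ is obtained from a smooth, projective, geometrically connected curve by removing finitely many closed points. By the Weil bound, $U(F_n)\ne\emptyset$ for all large $n$. By Hensel's lemma, each point of $U(F_n)$ lifts to $\mathcal X(\mathcal O_{k_n})$. Hence $X(k_n)\ne\emptyset$ for all large $n$, and Proposition 1.3 applies. ∎

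*Proof of Theorem C.* With $c$ and $h$ as in the proof of Theorem B, put
$$f(x)=c\,(x^2+\varpi)\,h(x),\qquad\mathcal X=\mathcal X_f .$$
The two roots of $x^2+\varpi$ reduce to $0$, while $\bar h$ is separable and $\bar h(0)=1$. So $f$ is separable over $k$, of degree $2q+2$. The generic fibre $X$ is therefore smooth, projective and geometrically connected, of genus $q\ge3$.

The special fibre has affine equation $y^2=\bar c\,x^2\,\bar h(x)$. It is geometrically integral, since $\bar h$ is not a square in $\overline F(x)$. Thus $\mathcal X$ satisfies $(\dagger)$, and (0.1) has a section by Theorem A.

The only singular point of $\mathcal X_s$ is $P=(0,0)$, an ordinary double point with tangent cone $y^2=\bar c\,x^2$. So $\mathcal X$ is semi-stable, and is smooth over $\mathcal O_k$ away from $P$. It is also regular at $P$, because
$$y^2-f(x)\equiv-c\varpi\not\equiv 0\pmod{(\varpi,x,y)^2}.$$
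As $\mathcal X_s$ is integral, it contains no exceptional curve. Hence $\mathcal X$ is the minimal regular model of $X$. This model is unique and is not smooth, so $X$ has bad reduction (cf. [Liu], §9.3 and §10.1).

Finally, $\bar f$ takes non-square values on $F^\times$ and has non-square leading coefficient, so $\mathcal X_s(F)=\{P\}$. A point of $X(k)$ would reduce to $P$, and hence would give a solution of $y^2=f(x)$ with $x,y\in\varpi\mathcal O_k$. This is impossible, since $f(x)$ then has valuation $1$. Therefore $X(k)=\emptyset$, and the section is non-geometric. ∎
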